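\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Inverse zero-sum problems for the groups $C_2\oplus C_{2m}\oplus C_{2mn}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problems for the Erd\H{o}s--Ginzburg--Ziv constant and for the $\eta$-constant over all groups $C_2\oplus C_{2m}\oplus C_{2mn}$, that is, over all groups of rank three whose smallest invariant factor is $2$. The case $m=1$ is due to Girard and Schmid.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite abelian group. Every sufficiently long sequence over $G$ has a zero-sum subsequence of length $\exp(G)$, and the least length that guarantees this is the Erd\H{o}s--Ginzburg--Ziv constant $\mathsf{s}(G)$. If one only asks for a \emph{short} zero-sum subsequence, meaning one of length between $1$ and $\exp(G)$, the corresponding threshold is $\eta(G)$. The inverse problems ask for all sequences of length $\mathsf{s}(G)-1$, respectively $\eta(G)-1$, without such a subsequence. A survey is given in \cite{GG}.

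In rank at most two both constants are known, the decisive step being Reiher's theorem \cite{Reiher}. Schmid \cite{Schmid} described the extremal sequences, assuming Gao's Property D in the case of $\mathsf{s}(G)$. That property has recently been established by Liu \cite{Liu}.

In rank three much less is known; for homocyclic groups see the introduction of \cite{Qi}. Girard and Schmid \cite{GS1} determined both constants for $C_2\oplus C_{2m}\oplus C_{2mn}$, in part under Property D, and in \cite{GS2} they solved the inverse problems for $m=1$. We know of no earlier solution for a family of these groups with $m\ge2$.

Here we solve both inverse problems for all $m$ and $n$. For $n\ge2$ the answer is in each case a list of five families (Theorems \ref{main_s} and \ref{main_eta}). For $n=1$, where the constants obey different formulas, it takes the form of explicit linear conditions on eight elements (Theorem \ref{main_one}).

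As in \cite{GS1,GS2}, we group the terms into pairs with sum in $2G$, study the restricted subsums of the resulting sequence over $2G$, and exchange terms. The main obstacle is that for $n\ge2$ this sequence might be one term too short to be extremal. For $m=1$ the group $2G$ is cyclic, and \cite{GS2} uses the known structure of such nearly extremal sequences. For $m\ge2$ we show instead that, modulo a prime divisor of $m$, the missing term can be supplied, and that this leads to a contradiction (Proposition \ref{eight}).

For our groups $\mathsf{s}(G)=\eta(G)+\exp(G)-1$. This allows us to reverse the order of \cite{GS2} and to read off the result for $\eta(G)$ from the one for $\mathsf{s}(G)$. In particular, for $m\ge2$ we need no description of the longest minimal zero-sum sequences over $G$.

\section{Preliminaries}

Our notation follows \cite{GG,GS2}. Intervals consist of integers, and sequences are unordered and written multiplicatively. We write $|S|$, $\sigma(S)$ and $\mathsf{h}(S)$ for the length, the sum and the largest multiplicity of a sequence $S$, and $g+S$ for its translate by $g$. The set of sums of the subsequences of length $j$ is $\Sigma_j(S)$, with $\Sigma_0(S)=\{0\}$. When speaking of disjoint subsequences we regard equal terms as distinguishable.

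A sequence over a group $\Gamma$ is \emph{extremal} if it has length $\mathsf{s}(\Gamma)-1$ and no zero-sum subsequence of length $\exp(\Gamma)$. Translates of extremal sequences are extremal. For a sequence $R$ over a nontrivial group $\Gamma$ we put
\[
E(R)=\{h\in\Gamma\colon -h\notin\Sigma_{\exp(\Gamma)-2}(R)\}.
\]

Throughout,
\[
G\simeq C_2\oplus C_{2m}\oplus C_{2mn},\quad H=2G\simeq C_m\oplus C_{mn},\quad N=mn,\quad M=2mn.
\]
The cosets of $H$ are called \emph{classes}; they are the points of the affine space $G/H\simeq C_2^3$. A class is \emph{odd} or \emph{even} for a sequence $S$ according to the number of terms of $S$ in it. A \emph{pair} consists of two terms in the same class, and a \emph{quadruple} of four terms whose classes form an affine plane. Pairs and quadruples have their sums in $H$.

A \emph{pairing} of $S$ is a factorization $S=AP_1\cdots P_t$, where the $P_i$ are pairs and $A$ consists of one term from each odd class. Its \emph{sequence of pair sums} is $R=\sigma(P_1)\cdots\sigma(P_t)$. Suppose that $S$ has no zero-sum subsequence of length $M$. Then $R$ has none of length $N$. Moreover, if $R_0\mid R$ and a quadruple $Q\mid S$ is disjoint from the pairs that give $R_0$, then $\sigma(Q)\in E(R_0)$.

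We record three identities. Let $b,a_1,a_1',a_2,a_2',a_3,a_3'$ lie in distinct classes, and suppose that the three elements $q_i=a_i+a_i'$ lie in one class. Exactly four quadruples consist of $b$ and one term of each $a_ia_i'$. By exchanging some $a_i$ with $a_i'$ we can make any prescribed one of them equal to $ba_1a_2a_3$. Their sums are then $h_0=b+a_1+a_2+a_3$ and $h_i=b+a_i+a_j'+a_k'$, where $\{i,j,k\}=\{1,2,3\}$, so that
\begin{align}
h_0+h_i&=2b+2a_i+q_j+q_k,\label{id1}\\
h_0+h_1+h_2+h_3&=4b+2(q_1+q_2+q_3).\label{id2}
\end{align}
If $A$ has one term in each of the eight classes, then the complement of a quadruple in $A$ is a quadruple. Each term $a$ lies in seven quadruples and any two terms lie in three, whence
\begin{equation}\label{id3}
\sum_{a\mid Q\mid A}\sigma(Q)=4a+3\sigma(A),
\end{equation}
the sum being over quadruples.

\section{Results for groups of rank two and auxiliary results}

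We have $\mathsf{s}(H)=2m+2N-3$. If $m=1$, the extremal sequences over $H$ are the sequences $r^{n-1}r'^{\,n-1}$ with $\ord(r'-r)=n$ (see \cite{GG}). Property D is the statement that every extremal sequence over $C_m^2$ has the form $T^{m-1}$. It holds for every $m$ by \cite[Corollary 1.4]{Liu}. Hence \cite[Theorem 3.1]{Schmid} gives the following result, which we have reparametrized.

\begin{theorem}\label{ranktwo}
Let $m\ge2$ and $n\ge1$. A sequence over $H$ is extremal if and only if it has one of the following forms.
\begin{enumerate}
\item[(I)] $\prod_{i=1}^4r_i^{k_im-1}$, where $k_i\in[1,n]$ and $k_1+k_2=k_3+k_4=n+1$, the group $L=\langle r_2-r_1\rangle=\langle r_4-r_3\rangle$ has order $m$, and $H=L\oplus\langle r_3-r_1\rangle$.
\item[(II)] A translate of $0^{N-1}F^{N-1}Y^{m-1}(F-Y)^{m-1}$, where $H=\langle F,Y\rangle$, $\ord(F)=N$ and $mY\notin\{0,mF\}$.
\end{enumerate}
\end{theorem}

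The values of $mY$ excluded in (II) give sequences of the form (I). As $mH=\langle mF\rangle$, in (II) we have $mY=tmF$ with $t\in[2,n-1]$; in particular $n\ge3$.

With Property D available, \cite[Theorems 3.1 and 3.2]{GS1} state that $\mathsf{s}(G)=\eta(G)+M-1$, where $\eta(G)=M+4m$ for $n\ge2$ and $\eta(G)=6m+2$ for $n=1$. Likewise, \cite[Lemma 4.1]{GS1} reads as follows.

\begin{lemma}\label{rigid}
Let $m,n\ge1$. Two extremal sequences over $H$ that differ in at most one term are equal.
\end{lemma}

The next lemma refines \cite[Lemma 4.3]{GS1} by allowing a term to be deleted.

\begin{lemma}\label{Etwo}
Let $m,n\ge2$.
\begin{enumerate}
\item If $R$ has the form \textup{(I)}, then $E(R)\subset r_1+r_3+L$, and the same holds for $E(Rr_i^{-1})$ if $k_i\ge2$. If $i\in\{1,2\}$ and $k_i=1$, then
\[E(Rr_i^{-1})\subset(r_1+r_3+L)\cup\{r_1+r_2\}.\]
\item If $R=0^{N-1}F^{N-1}Y^{m-1}(F-Y)^{m-1}$ has the form \textup{(II)}, then $E(R)$, $E(R0^{-1})$ and $E(RF^{-1})$ are contained in $\{F\}$, and $E(RY^{-1})\subset\{F,Y,F+Y\}$.
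\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\prod r_i^{v_i}$ be the sequence in question, and let $h\notin r_1+r_3+L$. Then $-h\in\alpha r_1+\beta r_3+L$ with $\alpha,\beta\ge0$ and $\alpha+\beta=N-2$. The set $\Sigma_\alpha(r_1^{v_1}r_2^{v_2})$ is a progression with difference $r_2-r_1$ and $\min\{\alpha,v_1,v_2,v_1+v_2-\alpha\}+1$ terms, and $v_1+v_2-\alpha\ge m-1$. The analogous statement holds for $\Sigma_\beta(r_3^{v_3}r_4^{v_4})$. Since $\max\{\alpha,\beta\}\ge m-1$, one of the two progressions is a full coset of $L$ if all $v_i\ge m-1$, and then $h$ is not in the set $E$ considered.

Now suppose that, say, $v_2=m-2$. We may assume that $\beta\le m-2$, so the first progression has $m-1$ terms. If $\beta\ge1$, the second has at least two elements and their sum is a full coset. If $\beta=0$, the only element missed is $-r_1-r_2$.

(2) All four sequences contain $0^{N-2}F^{N-2}$, so the only element of $\langle F\rangle$ that can be missing from $\Sigma_{N-2}$ is $-F$. Let $i\in[1,m-1]$. Using $Y^i$ and copies of $0$ and $F$, we obtain every element of $iY+\langle F\rangle$ outside $iY+[-i-1,-1]F$. Using $(F-Y)^{m-i}$ instead, we obtain every element outside $iY+[-1-tm,m-i-1-tm]F$. These two intervals are disjoint subsets of $[-N,-1]$, so the whole coset is covered. For $RY^{-1}$ the first option fails only when $i=m-1$, and then the second misses just $-Y$ and $-F-Y$.
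\end{proof}

\begin{corollary}\label{rr}
Let $m\ge1$ and $n\ge2$. Every extremal sequence $R$ over $H$ has terms $r,r'$ such that $mr\ne mr'$ and $mh=m(r+r')$ for all $h\in E(Rr^{-1})\cup E(Rr'^{-1})$.
\end{corollary}

\begin{proof}
If $m=1$, take the two distinct terms of $R$; both sets equal $\{r+r'\}$. For the form (I), take $r_i$ and $r_j$ with $i\le2<j$ and $k_i,k_j\ge2$. For the form (II), take the two terms of multiplicity $N-1$.
\end{proof}

\begin{lemma}\label{Eone}
Let $m\ge2$ and $n=1$. Let $R=(r_1r_2r_3r_4)^{m-1}$ have the form \textup{(I)}, labelled so that $r_4-r_3=r_2-r_1$ in case $r_4-r_3=\pm(r_2-r_1)$. Then
\[
E(R)=\begin{cases}
(r_1+r_3+L)\cup\bigl(r_1+r_2+\langle r_3-r_1\rangle\bigr)&\text{if }r_4-r_3=r_2-r_1,\\
(r_1+r_3+L)\cup\{r_1+r_2,\,r_3+r_4\}&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $d=r_2-r_1$ and $d'=r_4-r_3$. The set $\Sigma_{m-2}(R)$ is the union of the sets $\alpha r_1+\beta r_3+[0,\alpha]d+[0,\beta]d'$ with $\alpha+\beta=m-2$. There is one of these in each coset of $L$ other than $-r_1-r_3+L$.

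If $\alpha\beta=0$ or $d'=d$, the set misses exactly one element of its coset, and these elements give the points listed. Let $\alpha,\beta\ge1$ and suppose that $x\in L$ is not in $[0,\alpha]d+[0,\beta]d'$. By counting, $x-[0,\beta]d'=[\alpha+1,m-1]d$. A progression in $L$ whose difference is a generator and whose length lies in $[2,m-2]$ determines its difference up to sign. Hence $d'=\pm d$.
\end{proof}

We close with two lemmas involving a prime $p$. Results like the first appear in \cite{GGS}, and the second goes back to Olson \cite{Olson} and van Emde Boas \cite{vEB}. We include the short proofs.

\begin{lemma}\label{disjoint}
Let $V$ be a sequence of length $kp+4p-4$ over $C_p^2$ without $k+1$ disjoint zero-sum subsequences of length $p$. Then $V=\prod_{i=1}^4u_i^{l_ip-1}$, where $l_i\ge1$ and $(u_1u_2u_3u_4)^{p-1}$ is extremal. Two such sequences that differ in at most one term are equal.
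\end{lemma}

\begin{proof}
As $\mathsf{s}(C_p^2)=4p-3$, we can remove $k$ zero-sum subsequences of length $p$, and the remainder $W$ is extremal. Let $C$ be one of those removed, and let $u\mid C$. Then $Wu$ has a zero-sum subsequence $Bu$ with $B\mid W$ and $|B|=p-1$, and $W'=WB^{-1}Cu^{-1}$ is extremal as well. If $W'\ne W$, Property D forces $B=x^{p-1}$ and $Cu^{-1}=x'^{\,p-1}$ with $x\ne x'$, whereas $\sigma(Bu)=\sigma(C)=0$ gives $x=u=x'$. Thus $Cu^{-1}=B$ divides $W$, for every $u\mid C$. Since $C\nmid W$, it follows that $C=u^p$ with $u\mid W$.

Changing one term of $V$ creates a multiplicity congruent to $-2$ modulo $p$. This is incompatible with the form just found; for $p=2$ note that the $u_i$ exhaust the group.
\end{proof}

\begin{lemma}\label{linear}
Every sequence of length $3p-2$ over $C_p^3$ has a nonempty zero-sum subsequence. If $J$ is zero-sum free of length $3p-4$, there is a homomorphism $\ell\colon C_p^3\to\mathbb{F}_p$ such that $\ell(v)=1$ whenever $vJ$ is zero-sum free.
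\end{lemma}

\begin{proof}
The indicator function $\chi$ of $0\in\mathbb{F}_p^3$ is a polynomial of degree $3p-3$. For a zero-sum free sequence $J=g_1\cdots g_s$, the iterated difference
\[\Phi(v)=\sum_{I\subset[1,s]}(-1)^{|I|}\chi\Bigl(v+\sum_{i\in I}g_i\Bigr)\]
has degree at most $3p-3-s$, and $\Phi(0)=1$. Hence $s\le3p-3$. If $s=3p-4$, take $\ell=1-\Phi$.
\end{proof}

\section{Inverse problem associated to $\mathsf{s}(C_2\oplus C_{2m}\oplus C_{2mn})$ for $n\ge2$}

One of our families is built from the following sequences of length $M+2m-1$ over a group $K\simeq C_2\oplus C_{2m}$. Here $y\in K$ has order $2m$, and $w,e\in K\setminus\langle y\rangle$ with $\ord(e)=2$.
\begin{enumerate}
\item[(X1)] $0^{2km-1}y^{2(n+1-k)m-1}w$ with $k\in[1,n]$.
\item[(X2)] $0^{2km-1}y^{\alpha}(y+e)^{2(n+1-k)m-\alpha}$ with $k\in[1,n]$ and $\alpha$ odd.
\item[(X3)] $0^{M-1}y^{2m-2}w(y-w)$.
\item[(X4)] $0^{\alpha}e^{M-\alpha}y^{\gamma}(y+e)^{2m-1-\gamma}$ with $\alpha$ odd.
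\end{enumerate}
In this list and those below, Greek letters denote integers for which all exponents are nonnegative.

\begin{theorem}\label{main_s}
Let $G\simeq C_2\oplus C_{2m}\oplus C_{2mn}$ with $m\ge1$ and $n\ge2$, and let $M=2mn$. The sequences over $G$ of length $\mathsf{s}(G)-1=2M+4m-2$ without a zero-sum subsequence of length $M$ are precisely the translates of the following ones. In $(\mathsf{s}1)$--$(\mathsf{s}4)$ we have $\ord(f)=M$, the subgroup $\langle f,y\rangle$ has index $2$, and $w,e\in G\setminus\langle f,y\rangle$ with $\ord(e)=2$.
\begin{enumerate}
\item[$(\mathsf{s}1)$] $0^{M-1}f^{M-1}y^{2m-1}(f-y)^{2m-1}w(f-w)$.
\item[$(\mathsf{s}2)$] $0^{M-1}f^{M-1}y^{\alpha}(y+e)^{2m-\alpha}(f-y)^{\beta}(f-y+e)^{2m-\beta}$ with $\alpha,\beta$ odd.
\item[$(\mathsf{s}3)$] $0^{\alpha}e^{M-\alpha}f^{\beta}(f+e)^{M-\beta}y^{\gamma}(y+e)^{2m-1-\gamma}(f-y)^{\delta}(f-y+e)^{2m-1-\delta}$ with $\alpha,\beta$ odd.
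\item[$(\mathsf{s}4)$] $0^{2km-1}y^{2(n+1-k)m-1}f^{2lm-1}(f+y')^{2(n+1-l)m-1}w(f-w+z)$ with $k,l\in[1,n]$, $\ord(y)=2m$ and $z\in\langle y\rangle=\langle y'\rangle$.
\item[$(\mathsf{s}5)$] $X(f+X')$, where $G=K\oplus\langle f\rangle$ with $K\simeq C_2\oplus C_{2m}$, and each of $X$ and $X'$ is one of the sequences \textup{(X1)--(X4)} over $K$, with its own parameters.
\end{enumerate}
\end{theorem}

We first draw two consequences, which extend the two corollaries in \cite[Section 5]{GS2}.

\begin{corollary}
For $n\ge2$, the least value of $\mathsf{h}(S)$ for an extremal sequence $S$ over $G$ is
\[
\min_{k\in[1,n]}\max\Bigl\{2km-1,\ 2\Bigl\lfloor\frac{(n+1-k)m}{2}\Bigr\rfloor+1\Bigr\}.
\]
\end{corollary}

\begin{proof}
The maximum displayed is the least height of a sequence (X2) with parameter $k$, so the value is attained in $(\mathsf{s}5)$. The sequences (X1) and $(\mathsf{s}4)$ with parameter $k$ have at least this height. All the other forms have height at least $2\lfloor N/2\rfloor+1$, which is the maximum for $k=1$.
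\end{proof}

\begin{corollary}
For $n\ge2$, every extremal sequence over $G$ has a translate $CT$, where $C$ has length $M-1$ and zero-sum subsequences of all lengths in $[0,M-1]$, and $T$ has length $\eta(G)-1$ and no short zero-sum subsequence.
\end{corollary}

\begin{proof}
Each sequence listed contains $C=0^{\alpha}e^{M-1-\alpha}$ with $\alpha$ odd, or $C=0^{2km-1}y^{2i}(y+e)^{2j}$ with $i+j=(n-k)m$; the exponents of the nonzero elements may vanish. These sequences have zero-sum subsequences of all the required lengths, and the assertion on $T$ follows.
\end{proof}

The main step towards the theorem is the following.

\begin{proposition}\label{eight}
Let $m,n\ge2$. An extremal sequence $S$ over $G$ has exactly six odd classes.
\end{proposition}

\begin{proof}
The length $|S|=4m+4N-2$ is even, and a pairing has at most $\mathsf{s}(H)-1=2m+2N-4$ pairs. So there are six or eight odd classes. Assume that there are eight. Fix a pairing $S=AP_1\cdots P_t$, with sequence of pair sums $R$.

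Let $p$ be a prime divisor of $m$. Put $m'=m/p$ and $H'=pH\simeq C_{m'}\oplus C_{m'n}$, and let $\varphi\colon H\to H/H'\simeq C_p^2$ be the canonical map. With $k=\mathsf{s}(H')-1$ we have $t=kp+4p-5$. For a subsequence $B$ of even length with $\sigma(B)\in H$ put
\[
v(B)=\bigl(|B|/2+p\mathbb{Z},\,\varphi(\sigma(B))\bigr)\in C_p^3.
\]
We call $B$ a \emph{$j$-block} if $v(B)=0$ and $|B|=2pj$.

There are no $k+1$ disjoint $1$-blocks, since $m'n$ of them would have total sum $0$. For the same reason, if $D_1,\dots,D_k$ are disjoint $1$-blocks, then $R'=\sigma(D_1)\cdots\sigma(D_k)$ is extremal over $H'$. Let $r,r'$ be the terms of $R'$ given by Corollary \ref{rr}, so that $m'r\ne m'r'$, and put $\theta=m'(r+r')$. We use two facts repeatedly.
\begin{enumerate}
\item[(a)] If $\sigma(D_i)\in\{r,r'\}$ and a $2$-block $B$ is disjoint from all $D_j$ with $j\ne i$, then $m'\sigma(B)=\theta$. Indeed, $\sigma(B)\in E(R'\sigma(D_i)^{-1})$.
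\item[(b)] A $3$-block containing $3p-2$ disjoint pairs is the product of a $1$-block and a $2$-block. This follows from Lemma \ref{linear}, applied to the vectors of these pairs.
\end{enumerate}

\medskip
\textbf{Step 1.} \emph{If the $D_i$ are products of pairs $P_j$, and $J$ is the product of $3p-4$ further pairs $P_j$, then $U=AJ$ is not a $3$-block.}

Suppose that it is. Then $U$ contains no $1$-block, and hence no $2$-block. So the vectors of the pairs of $J$ form a zero-sum free sequence; let $\ell$ be as in Lemma \ref{linear}. Call a subsequence \emph{planar} if its odd classes form an affine plane, and let $D$ be any of the $D_i$.

We claim that $UD$ contains a planar block. If not, then $\ell(v(B))=1$ for every planar $B\mid AD$. In particular $\ell(v(A))=2$. Let $bc$ be a pair of $D$. Comparing a quadruple $Q\mid A$ with $Qbc$ gives $\ell(v(bc))=0$. Now let $a$ be the term of $A$ in the class of $b$ and $c$. Take the seven quadruples of $A$ containing $a$, and replace $a$ by $b$ in two of them and by $c$ in two others. By \eqref{id3}, the vectors of the resulting seven quadruples add up to $2v(bc)+3v(A)$. Applying $\ell$ gives $7=6$, which proves the claim.

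The complement in $UD$ of a planar block is a planar block, and $|UD|=8p$. So either both are $2$-blocks, or one is a planar $3$-block, to which (b) applies. In either case $UD$ is a product of two $2$-blocks. Using this with $\sigma(D)=r$ and with $\sigma(D)=r'$, we obtain from (a) that $m'(\sigma(U)+r)=2\theta=m'(\sigma(U)+r')$, a contradiction.

\medskip
\textbf{Step 2.} \emph{The structure of $S$ modulo $H'$.}

Put $g=-\varphi(\sigma(S))$ and $V=\varphi(R)g$. Suppose that $V$ has $k+1$ disjoint zero-sum subsequences of length $p$. One of them must use the added term $g$. The other $k$ give $1$-blocks, and the remaining $3p-4$ pairs form a $3$-block together with $A$, contrary to Step 1. Hence $V=\prod_{i=1}^4u_i^{l_ip-1}$ as in Lemma \ref{disjoint}.

This holds for every pairing, and $g$ does not depend on the pairing. Exchanging a term of $A$ with another term in its class alters at most one term of $V$. By Lemma \ref{disjoint}, terms of $S$ in the same class are therefore congruent modulo $H'$.

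From now on we choose $D_1,\dots,D_k$ so that each consists of $p$ pairs $P_j$ with the same \emph{image} $\varphi(\sigma(P_j))$. Let $W$ be the product of the $4p-5$ remaining pairs. Their images, together with $g$, form $(u_1u_2u_3u_4)^{p-1}$. Let $r$, $r'$ and $\theta$ belong to this choice.

\medskip
\textbf{Step 3.} \emph{We have $m'r=2ma$ for some term $a$ of $A$.}

Let $D$ be one of the $D_i$ with sum $r$, let $bc$ be one of its pairs, and let $a$ be the term of $A$ in the same class. By Step 2, replacing $b$ or $c$ by $a$ turns $D$ into a $1$-block again. Lemma \ref{rigid}, applied to $R'$, gives $a=b=c$. It remains to show that $m'\sigma(P)$ is the same for all $p$ pairs $P$ of $D$.

If $W$ has a pair with the same image as these pairs, we substitute it for $P$ and apply Lemma \ref{rigid} again. Otherwise $p=2$ and the images of the pairs of $W$ are the other three elements of $C_2^2$. Then $WP$ is a $2$-block, and (a) applies.

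\medskip
\textbf{Step 4.} \emph{We have $m\sigma(Q)=\theta$ for every quadruple $Q\mid A$.}

Adjoin to $W$ an auxiliary pair with sum $2(r+r')-\sigma(AW)$, and call the result $W^*$. The new pair has image $g$, and $AW^*$ is a $4$-block with $m'\sigma(AW^*)=2\theta$. Let $B\mid AW^*$ be a $2$-block that does not split the new pair. Either $B$ or its complement avoids that pair, so $m'\sigma(B)=\theta$ by (a).

Label the $u_i$ as in the form (I), with $d=u_2-u_1$ and $u_4-u_3=xd$. Pairs of $W^*$ whose images form
\[
u_1^{p-s}u_2^{s}u_3^{p-s'}u_4^{s'},\qquad s,s'\in[1,p-1],\quad s+xs'\equiv0\pmod p,
\]
make up a $2$-block. For each $i$ we can choose $s$ so that $u_i$ has exponent $1$, and then use any pair with that image. So $m'\sigma(P)$ has the same value $\rho_i$ for all pairs $P$ of $W^*$ with image $u_i$. Summing over the $p-1$ choices of $s$, we get
\begin{equation}\label{sum}
\binom p2(\rho_1+\rho_2+\rho_3+\rho_4)=(p-1)\theta.
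\end{equation}

The quadruple $Q$ does not form a $1$-block with $p-2$ pairs of $W^*$. Such a block would have to use the new pair, and then its complement would contain a $1$-block of $AW$ by (b). Thus $\varphi(\sigma(Q))\in E((u_1u_2u_3u_4)^{p-1})$. By Lemma \ref{Eone}, after a relabelling that preserves the form (I), the element $\varphi(\sigma(Q))$ equals $u_1+u_3+jd$ for some $j$, or $u_1+u_2$.

In the first case $Q$ forms a $2$-block with pairs whose images are
\[
u_1^{p-1-s}u_2^{s}u_3^{p-1-s'}u_4^{s'},\qquad s,s'\in[0,p-1],\quad j+s+xs'\equiv0\pmod p.
\]
Summing over the $p$ choices of $s$ gives $m\sigma(Q)+\binom p2\sum_i\rho_i=p\theta$, and \eqref{sum} yields the assertion. In the second case $Q$ can replace two pairs with images $u_1$ and $u_2$ in a $2$-block used for \eqref{sum}, so $m'\sigma(Q)=\rho_1+\rho_2$. It also forms a $2$-block with the pairs whose images are $u_1^{p-1}u_2^{p-1}$. Hence $\theta=p(\rho_1+\rho_2)=m\sigma(Q)$.

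\medskip
Finally, Step 4 and \eqref{id3} give $4ma=7\theta-6\theta=\theta$ for every $a\mid A$. With Step 3 we get $2m'r=m'(r+r')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_s}]
We first check that the sequences listed have no zero-sum subsequence $U$ of length $M$, beginning with (X1)--(X4). In (X1) the term $w$ cannot be used. In (X1) and (X2) the number of nonzero terms of $U$ is then divisible by $2m$, and it is less than $2(n+1-k)m$; in (X2) this is because all the nonzero terms together have sum $e$. The number of zeros is also divisible by $2m$, so $|U|\le2m(k-1)+2m(n-k)<M$. In (X3) the nonzero terms form a zero-sum free sequence. In (X4), reduction modulo $\langle e\rangle$ leaves only $U=0^\alpha e^{M-\alpha}$, whose sum is $e$.

For $(\mathsf{s}1),\dots,(\mathsf{s}5)$ let $K_0$ be $\{0\}$, $\langle e\rangle$, $\langle e\rangle$, $\langle y\rangle$, $K$, respectively. In $(\mathsf{s}1)$ and $(\mathsf{s}4)$, the sequence $U$ uses both or neither of the last two terms. In $(\mathsf{s}1)$--$(\mathsf{s}3)$, the numbers of terms of $U$ in $y+K_0$ and in $f-y+K_0$ are congruent modulo $2m$. They are equal, since in $(\mathsf{s}2)$ the values $0$ and $2m$ would give $\sigma(U)\notin\langle f,y\rangle$. So in every case $U$ splits into terms in $K_0$, terms in $f+K_0$, and subsequences of length two with sum in $f+K_0$. As $f$ has order $M$ modulo $K_0$, all terms of $U$ lie in $K_0$ or all lie in $f+K_0$. This is plainly impossible in $(\mathsf{s}1)$--$(\mathsf{s}3)$, and the preceding paragraph excludes it in $(\mathsf{s}4)$ and $(\mathsf{s}5)$.

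\medskip
Conversely, let $S$ be extremal. For $m=1$, the three types in \cite[Theorem 5.1]{GS2} are instances of $(\mathsf{s}3)$, of $(\mathsf{s}1)$, and of $(\mathsf{s}5)$ with $X$ and $X'$ of the form (X2). So let $m\ge2$.

By Proposition \ref{eight}, the sequence $R$ of pair sums is extremal over $H$ for every pairing. Exchanging a term of $A$ with another term in its class and applying Lemma \ref{rigid}, we see that all terms in an odd class are equal. Fix a pairing, and let $\varepsilon$ be the difference of the two even classes. Then $A=a_1a_1'a_2a_2'a_3a_3'$, where each $q_i=a_i+a_i'$ lies in the class $\varepsilon$. Since $a_ia_i'a_ja_j'$ is a quadruple,
\begin{equation}\label{qq}
q_i+q_j\in E(R)\qquad(i\ne j).
\end{equation}
If $bc$ is a pair of the pairing in an even class, we write $r=b+c$ and $d=b-c=2b-r$, and define $h_0,\dots,h_3$ as in \eqref{id1}. Using $b$ or $c$ in the four quadruples gives
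\begin{equation}\label{hh}
h_i,\ h_i-d\in E(Rr^{-1})\qquad(i\in[0,3]).
\end{equation}
Translating $S$ by $g$ translates $R$ by $2g$, so we may replace $R$ by any of its translates.

\medskip
\textbf{Case 1.} $R$ has the form (I). We may assume that $r_1,r_2\in L$. Let $\lambda\colon H\to\mathbb{Z}/N\mathbb{Z}$ be the homomorphism with kernel $L$ and $\lambda(r_3)=1$; note that $N\ge4$. By \eqref{qq} and Lemma \ref{Etwo}, the $q_i$ are congruent modulo $L$ and $\lambda(2a_i)+\lambda(2a_i')=\lambda(2q_i)=1$. Call $i\in[1,3]$ \emph{regular} if $\{\lambda(2a_i),\lambda(2a_i')\}=\{0,1\}$. This is the case whenever $a_i$ or $a_i'$ is repeated in $S$.

Consider a pair $bc$ in an even class with $r\in\{r_1,r_2\}$. By \eqref{hh} and Lemma \ref{Etwo}, all $\lambda(h_i)$ and $\lambda(h_i-d)$ lie in $\{0,1\}$, while \eqref{id2} gives $\sum_i\lambda(h_i)=2\lambda(d)+3$. If $\lambda(d)=1$ this reads $4=5$, and if $\lambda(d)=-1$ it reads $0=1$. So $\lambda(d)=0$, and exactly one $\lambda(h_i)$ vanishes, say $\lambda(h_0)$. By Lemma \ref{Etwo}, $r$ has multiplicity $m-1$ in $R$ and $h_0=h_0-d=r_1+r_2$. Together with \eqref{id1} we obtain
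\begin{equation}\label{even}
b=c=r_1+r_2-a_1-a_2-a_3,\qquad\lambda(2a_1)=\lambda(2a_2)=\lambda(2a_3)=0.
\end{equation}
The case $r\in\{r_3,r_4\}$ is symmetric. In particular, if an even class contains a term, then all three indices are regular.

\medskip
\textbf{Case 1.1.} Some index, say $3$, is not regular. Then the even classes contain no terms, $a_3$ and $a_3'$ occur once, and the doubles of $a_1,a_2,a_1',a_2'$ are the four $r_i$. After relabelling and translating, we have $a_1=0$, $a_2=y$, $a_1'=f$ and $a_2'=f+y'$, where $\lambda(2f)=1$ and both $2y$ and $2y'$ generate $L$. As $y,y'\notin H$ and $y+y'=q_2-q_1\in L$, the group $\langle y\rangle=\langle y'\rangle$ has order $2m$. The classes of $0,y,f,f+y,a_3$ are distinct. So $f$ has order $M$ modulo $\langle y\rangle$, and $w=a_3\notin\langle f,y\rangle$. Finally $a_3'\in f-w+L$, and $S$ has the form $(\mathsf{s}4)$.

\medskip
\textbf{Case 1.2.} All indices are regular. Label so that $\lambda(2a_i)=0$ for all $i$, and put $K=L+\langle a_2-a_1,a_3-a_1\rangle$. Then $K\cap H=L$, and the image of $K$ in $G/H$ has order $4$ and does not contain $\varepsilon$. Hence $|K|=4m$, and every $f\in a_1'-a_1+K$ has order $M$ modulo $K$. Thus $G=K\oplus\langle f\rangle$ and $K\simeq C_2\oplus C_{2m}$.

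We have $a_i\in a_1+K$ and $a_i'=q_i-a_i\in a_1'+K$. The element $b$ in \eqref{even} lies in $a_1+K$, and its symmetric counterpart lies in $a_1'+K$. So $S$ is supported on these two cosets, and the part $X$ in $a_1+K$ has pair sums $r_1^{k_1m-1}r_2^{k_2m-1}$. By symmetry, to obtain $(\mathsf{s}5)$ it suffices to show that $X$ is a translate of one of (X1)--(X4). Note that $y\in K\setminus L$ has order $2m$ if $2y$ generates $L$.

Suppose that $X$ has no term in an even class. If exactly two of the $a_i$ are repeated, we get (X1). If all three are, then two of them have the same double, and we get (X2).

Otherwise, all terms of $X$ in the even class equal the element $b$ of \eqref{even}. Say $2b=r_2$, so that $k_2=1$ and $k_1=n$, and say $2a_1=r_1$. Translate by $-a_1$, and write $y$ for the translate of $b$. Then \eqref{even} becomes $a_2+a_3=y$. If neither $a_2$ nor $a_3$ is repeated, we get (X3). If one is, its double is $0$ or $2y$. Then $\{a_2,a_3\}=\{e,y+e\}$ with $\ord(e)=2$, and we get (X4).

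\medskip
\textbf{Case 2.} $R=0^{N-1}F^{N-1}Y^{m-1}(F-Y)^{m-1}$ has the form (II). By \eqref{qq} and Lemma \ref{Etwo}, all $q_i$ equal one element $f$ with $2f=F$. It has order $M$, as $f\notin H$.

We have $N\ge6$, and $Y$ has order $m$ modulo $\langle F\rangle$. Moreover $2Y\notin\{0,F,2F\}$: otherwise $m=2$, and then $2Y=2tF$ with $t\in[2,n-1]$. It follows that the six differences $\pm F$, $\pm Y$, $\pm(F-Y)$ of the set $\{F,Y,F+Y\}$ are distinct.

\medskip
\textbf{Case 2.1.} The even classes contain no terms. Then $A$ has terms with doubles $0$ and $Y$. After relabelling and translating by an element of order at most $2$, we have $A=0\,f\,y\,(f-y)\,w\,(f-w)$ with $2y=Y$. The group $\langle f,y\rangle$ contains $H$, has index $2$, and does not contain $w$. If neither $w$ nor $f-w$ is repeated, we get $(\mathsf{s}1)$. Otherwise we may assume that $2w\in\{0,Y\}$. Then $w=e$ or $w=y+e$ with $\ord(e)=2$, and we get $(\mathsf{s}3)$ or $(\mathsf{s}2)$, respectively.

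\medskip
\textbf{Case 2.2.} There is a pair $bc$ in an even class. By \eqref{id2},
\begin{equation}\label{four}
h_0+h_1+h_2+h_3=2d+2r+3F.
\end{equation}
If $r\in\{0,F\}$, then \eqref{hh} gives $h_i=F$ and $d=0$, so $2r=F$, which is false. By the symmetry between $Y$ and $F-Y$ we may assume that $r=Y$. Then all $h_i$ and $h_i-d$ lie in $\{F,Y,F+Y\}$.

If $d\ne0$, then all $h_i$ equal one element $h$, because the differences are distinct. By \eqref{four}, the element $s=h+(h-d)$ satisfies $2s=2Y+3F$. But $s\in\{F+Y,2F+Y,F+2Y\}$, which gives $F=0$ or $2Y=F$. Hence $d=0$ and $b=c$.

Let $\alpha$ of the $h_i$ equal $F$ and let $\beta$ of them equal $Y$. Then \eqref{four} becomes $(\alpha-2)Y=(1-\beta)F$. If $\alpha\ne2$, then $m=2$, and $\alpha=0$ or $(\alpha,\beta)=(4,0)$. This gives $2Y\in[-1,3]F$, contrary to $2Y=2tF$ with $t\in[2,n-1]$. So $\alpha=2$ and $\beta=1$, and we can label so that $h_0=Y$, $h_1=F+Y$ and $h_2=h_3=F$.

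By \eqref{id1} we now have $2a_1=Y$ and $2a_2=2a_3=0$. After translating by $-a_2$, we obtain $A=y\,(f-y)\,0\,f\,e\,(f+e)$ with $2y=Y$ and $\ord(e)=2$. As before, $\langle f,y\rangle$ has index $2$ and does not contain $e$. The equality $h_0=Y$ gives $b=c=y+e$. The same argument shows that every pair in an even class is $(y+e)^2$ or $(f-y+e)^2$. Comparing multiplicities with those of $R$, we find that $S$ has the form $(\mathsf{s}3)$.
\end{proof}

\section{Inverse problem associated to $\eta(C_2\oplus C_{2m}\oplus C_{2mn})$ for $n\ge2$}

\begin{theorem}\label{main_eta}
Let $G\simeq C_2\oplus C_{2m}\oplus C_{2mn}$ with $m\ge1$ and $n\ge2$, and let $M=2mn$. The sequences over $G$ of length $\eta(G)-1=M+4m-1$ without a short zero-sum subsequence are precisely the following ones, where the parameters in $(\eta i)$ are subject to the same conditions as in $(\mathsf{s}i)$.
\begin{enumerate}
\item[$(\eta1)$] $f^{M-1}y^{2m-1}(f-y)^{2m-1}w(f-w)$.
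\item[$(\eta2)$] $f^{M-1}y^{\alpha}(y+e)^{2m-\alpha}(f-y)^{\beta}(f-y+e)^{2m-\beta}$.
\item[$(\eta3)$] $e\,f^{\beta}(f+e)^{M-\beta}y^{\gamma}(y+e)^{2m-1-\gamma}(f-y)^{\delta}(f-y+e)^{2m-1-\delta}$.
\item[$(\eta4)$] $y^{2m-1}f^{2lm-1}(f+y')^{2(n+1-l)m-1}w(f-w+z)$.
\item[$(\eta5)$] $Z(f+X')$, where, with $y,w,e\in K$ as in \textup{(X1)--(X4)} and $\alpha$ odd, $Z$ is one of
\[
y^{2m-1}w,\quad y^{\alpha}(y+e)^{2m-\alpha},\quad y^{2m-2}w(y-w),\quad e\,y^{\gamma}(y+e)^{2m-1-\gamma}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
A sequence $T$ of length $\eta(G)-1$ has no short zero-sum subsequence if and only if $0^{M-1}T$ is extremal. For $T$ as in $(\eta i)$, the sequence $0^{M-1}T$ has the form $(\mathsf{s}i)$. For the converse we must take a sequence from Theorem \ref{main_s}, translate an element of multiplicity $M-1$ to $0$, and delete its copies.

Up to a change of parameters, the forms $(\mathsf{s}1)$--$(\mathsf{s}5)$ are preserved under translation by $-f$. The same holds for $(\mathsf{s}3)$ under translation by $e$, and for $(\mathsf{s}4)$ under translation by $-y$. So in $(\mathsf{s}1)$--$(\mathsf{s}4)$ we may assume that the element is $0$, which gives $(\eta1)$--$(\eta4)$.

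In $(\mathsf{s}5)$ we may assume that the element is a term of $X$. Then (X1)--(X4) give the four forms of $Z$ in this order, except that a nonzero element of multiplicity $M-1$ in (X2) gives the fourth form.
\end{proof}

\section{Inverse problems associated to $C_2\oplus C_{2m}\oplus C_{2m}$}

Over $C_2^3$ the only extremal sequence consists of all eight elements, so let $m\ge2$. We now describe the extremal sequences by linear conditions rather than by a list of parametrized families.

\begin{theorem}\label{main_one}
Let $G\simeq C_2\oplus C_{2m}\oplus C_{2m}$ with $m\ge2$. A sequence $S$ over $G$ of length $\mathsf{s}(G)-1=8m$ has no zero-sum subsequence of length $2m$ if and only if $S=\prod_{a\in A}a^{2j_a+1}$, where $A$ is a system of representatives of $G/2G$, all $j_a\ge0$, and the following hold.
\begin{enumerate}
\item The sequence $R=\prod_{a\in A}(2a)^{j_a}$ equals $(r_1r_2r_3r_4)^{m-1}$ as in \textup{(I)}.
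\item $\sigma(A)=r_1+r_2+r_3+r_4$; equivalently, $\sigma(S)=0$.
\item The sum of each quadruple of $A$ lies in the set displayed in Lemma \ref{Eone}.
\end{enumerate}
The sequences of length $\eta(G)-1=6m+1$ without a short zero-sum subsequence are obtained from those with $0\in A$ and $j_0=m-1$ by deleting $0^{2m-1}$.
\end{theorem}

\begin{proof}
Let $S$ be extremal. A pairing has at most $4m-4$ pairs, so all eight classes are odd and the sequence of pair sums is extremal. As before, Lemma \ref{rigid} shows that all terms in a class are equal. This gives the form of $S$, together with (1) and (3).

Put $z=r_1+r_2+r_3+r_4=-\sigma(R)$, $E=E(R)$ and $s=\sigma(S)=\sigma(A)-z$. Lemma \ref{Eone} shows that $z-E=E$. Passing to complementary quadruples, we see that the sum of every quadruple of $A$ lies in
\[E\cap(\sigma(A)-E)=E\cap(s+E).\]
By \eqref{id1} and \eqref{id2} we have $2a_1-2a_1'=h_0+h_1-h_2-h_3$, and here $a_1,a_1'$ can be any two elements of $A$. Since the differences of the $r_i$ generate $H\simeq C_m^2$, the set $E\cap(s+E)$ is not contained in a coset of a cyclic subgroup.

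Suppose that $s\ne0$. In the first case of Lemma \ref{Eone}, the set $E\cap(s+E)$ is one of the two cosets forming $E$, or has two elements. In the second case $m\ge5$, and $E$ meets three consecutive cosets of $L$, the outer two in one element each. The intersection is then $r_1+r_3+L$ if $s\in L$, and has at most two elements otherwise. Each possibility is a contradiction, so (2) holds.

Conversely, assume (1)--(3), and let $U\mid S$ have length $2m$ and sum $0$. The odd classes of $U$ are even in number and have sum $0$. So $U$ is a product of pairs counted in $R$, multiplied by nothing, by a quadruple of $A$, or by $A$. The first two possibilities contradict (1) and (3). The third requires $-z\in\Sigma_{m-4}(R)$. Modulo $L$, such a representation needs at least $m-2$ terms equal to $r_3$ or $r_4$, which is impossible.

The last assertion follows as in the first sentence of the proof of Theorem \ref{main_eta}.
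\end{proof}

\end{document}
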